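# The quasi-static limit of the open ASEP on all time scales, including the critical line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the asymmetric simple exclusion process on $N$ sites with boundary rates that vary on a time scale $\theta_N$. De Masi, Marchesani, Olla and Xu proved a quasi-static limit away from the critical line, for two special families of rates. We prove it for general rates, at each fixed time, whenever $\theta_N/N\to\infty$. We then determine the limit on the critical line, where the profile has a single shock. If $\theta_N\ll N^2$, the shock moves deterministically and remembers the past. If $\theta_N\asymp N^2$, it follows a reflected diffusion. If $\theta_N\gg N^2$, its positions at distinct times are independent and uniform.

## 1. Introduction

### 1.1 The model

Particles on $\{1,\dots,N\}$ jump right at rate $p$ and left at rate $q\ge0$, subject to exclusion. The asymmetry $\bar p=p-q>0$ is fixed. Particles are created at site $1$ at rate $\alpha$ and removed there at rate $\gamma$. At site $N$ the corresponding rates are $\delta$ and $\beta$. Put
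$$J(r)=\bar p\,r(1-r),\qquad D(r)=|1-2r|\,J(r).$$
We parametrize the rates by *effective densities* $u,v\in(0,1)$:
$$\alpha=\bar p\,u+\gamma\frac{u}{1-u},\qquad \beta=\bar p\,(1-v)+\delta\frac{1-v}{v}.\tag{1}$$
Every quadruple of positive rates has this form for a unique pair $(u,v)$.

Throughout, $\gamma,\delta\ge0$ are arbitrary measurable, locally bounded functions of time, and they may depend on $N$ in any way. At microscopic time $s$, the effective densities are $u(s)=\rho^N_-(s/\theta_N)$ and $v(s)=\rho_+^N(s/\theta_N)$. We always assume:

**(H1)** $\theta_N/N\to\infty$, and the measurable functions $\rho^N_\pm$ converge uniformly on $[0,T]$ to continuous functions $\rho_\pm:[0,T]\to(0,1)$.

The *critical line* is $\Theta=\{(r,1-r):0<r<1/2\}$. For $(u,v)\notin\Theta$, let $\bar\rho(u,v)$ be the unique minimizer of $J$ on $[u,v]$ if $u\le v$, and the unique maximizer of $J$ on $[v,u]$ if $u\ge v$. This is the usual phase diagram, and $\bar\rho$ is continuous off $\Theta$.

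Let $\nu_r$ be the Bernoulli product measure and $\tau_x$ the shift. Extend configurations by zeros. For $\varphi\in C[0,1]$ and a local function $f$, set
$$\mathcal E^N_t(\varphi,f)=\frac1N\sum_{x=1}^N\varphi(x/N)\,f\big(\tau_x\eta(\theta_Nt)\big).$$

### 1.2 Previous results

De Masi, Marchesani, Olla and Xu [1] proved that time integrals of $\mathcal E^N_t$ converge to the values given by $\bar\rho$. They take $\theta_N=N^{1+a}$ and $\rho_\pm\in C^1$, with $\rho_--\rho_+$ of constant sign and $(\rho_-,\rho_+)\notin\Theta$ almost everywhere. They treat two cases.

- Liggett's rates, $\gamma=q(1-u)$ and $\delta=qv$, with $a>1/2$.
- Reversible reservoirs accelerated by $\tilde\sigma_N\to\infty$, with $p+q=\sigma_N=o(N)$, $\sigma_N\tilde\sigma_N\gg\sqrt N$ and $\sigma_NN^{a}\gg\sqrt N$.

The limit on $\Theta$ is left open in [1], and also for the Burgers equation itself in [2]. For the hyperbolic scale $\theta_N=N$, see [3, 4].

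More is known for constant rates. The mixing time is of order $N$ in the low and high density phases [5]. On $\Theta$, the stationary measure has a uniformly distributed shock [6], and sharp estimates under Liggett's condition appear in [7]. For the totally asymmetric process, the mixing time on $\Theta$ is of order $N^2$ [8].

The domain wall theory of [9] predicts that the shock moves like a reflected random walk. This is exact on special parameter manifolds, where product shock measures are closed under the dynamics [10, 11]. On $\mathbb Z$ the shock is diffusive [12]. I know of no earlier scaling limit for the motion of the shock in the open system with general parameters, even for constant rates.

### 1.3 New results

**Theorem 1.** *Assume (H1) and $q=o(N)$. Let $t\in(0,T]$ satisfy $(\rho_-(t),\rho_+(t))\notin\Theta$. Then, for arbitrary initial laws,*
$$\mathcal E_t^N(\varphi,f)\longrightarrow \nu_{\bar\rho(\rho_-(t),\rho_+(t))}(f)\int_0^1\varphi(y)\,dy\qquad\text{in probability.}$$

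By bounded convergence this contains both theorems of [1]. Indeed, for accelerated reservoirs the effective densities converge uniformly to the reservoir densities. The condition $\theta_N/N\to\infty$ cannot be dropped: for fixed $q$, the boundaries need a time of order $N$ to affect the bulk.

The main results concern the critical line. For them we also assume:

**(H2)** $q$ is fixed, $\rho_-<1/2<\rho_+$ on $[0,T]$, and the $\rho^N_\pm$ are Lipschitz uniformly in $N$.

We use the Skorokhod map $\Gamma_{l_-,l_+}[z]=z-k$, which reflects a path $z$ between moving barriers $l_-\le l_+$ (see [13]). For step functions it is defined by $k(0-)=0$ and
$$k(t)=\text{the point of }[z(t)-l_+(t),\,z(t)-l_-(t)]\text{ nearest to }k(t-).$$
The median of three numbers is 1-Lipschitz for the maximum norm. By induction over the jumps,
$$\|\Gamma_{l_-,l_+}[z]-\Gamma_{l'_-,l'_+}[z']\|_\infty\le2\|z-z'\|_\infty+\max_\pm\|l_\pm-l_\pm'\|_\infty .\tag{2}$$
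Hence $\Gamma$ extends by continuity to càdlàg data. It has the restart property: after time $t$, the path $\Gamma[z]$ is the reflection of $\Gamma[z](t)+z(\cdot)-z(t)$.

Define the mass, the shock position and the drift by
$$m_N(t)=\frac1N\sum_x\eta_x(\theta_Nt),\qquad X_N(t)=\frac{\rho_+(t)-m_N(t)}{\rho_+(t)-\rho_-(t)},$$
$$B_N(t)=\frac{\theta_N}N\int_0^t\big[J(\rho^N_-)-J(\rho^N_+)\big]dt'.$$

We also need an effective initial mass $m_0$. If $(\rho_-(0),\rho_+(0))\notin\Theta$, the initial laws are arbitrary and $m_0=\bar\rho(\rho_-(0),\rho_+(0))$. If $(\rho_-(0),\rho_+(0))=(\rho,1-\rho)\in\Theta$, we assume that there is a profile $\rho_0$ with $N^{-1}\sum_{x\le yN}\eta_x(0)\to\int_0^y\rho_0$ in probability for each $y$, and we set
$$m_0=\int_0^1\rho_0-\max_{y\in[0,1]}\int_0^y\big(\rho_0-(1-\rho)\big)+\max_{y\in[0,1]}\int_y^1(\rho-\rho_0).\tag{3}$$

**Theorem 2.** *Assume (H1), (H2) and $\theta_N/N^2\to\kappa\in[0,\infty)$. Let $t_0>0$.*

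*(a) In probability, uniformly in $t\in[t_0,T]$,*
$$\mathcal E^N_t(\varphi,f)-\int_0^1\varphi(y)\Big[\nu_{\rho_-(t)}(f)\mathbf 1_{y<X_N(t)}+\nu_{\rho_+(t)}(f)\mathbf 1_{y\ge X_N(t)}\Big]dy\longrightarrow0.\tag{4}$$

*(b) Let $W$ be the continuous centred Gaussian process with independent increments and variance $\kappa\int_0^t[D(\rho_-)+D(\rho_+)]\,dt'$. There are processes $W_N\Rightarrow W$, coupled with the particle system, such that*
$$\sup_{t_0\le t\le T}\Big|m_N(t)-\Gamma_{\rho_-,\rho_+}[m_0+B_N+W_N](t)\Big|\longrightarrow0\quad\text{in probability.}$$
*In particular, if $B_N\to B$ uniformly, then $m_N\Rightarrow\Gamma_{\rho_-,\rho_+}[m_0+B+W]$ on $[t_0,T]$.*

The first assertion of (b) needs no bound on $B_N$. It therefore also covers boundary data that enter and leave $\Theta$.

**Theorem 3.** *Assume (H1), (H2) and $\theta_N/N^2\to\infty$. Suppose that $N(\rho^N_-+\rho^N_+-1)\to\psi$ uniformly, and write $\rho=\rho_-$. For arbitrary initial laws and $0<t_1<\dots<t_j\le T$, the convergence (4) holds at each $t_i$. The variables $X_N(t_i)$ converge jointly to independent variables on $[0,1]$, with densities proportional to*
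$$\exp\Big(-\frac{(1-2\rho(t_i))\,\psi(t_i)}{\rho(t_i)(1-\rho(t_i))}\,y\Big).$$

Consider the case left open in [1], namely $\rho^N_-=\rho$, $\rho^N_+=1-\rho$ and $\theta_N=N^{1+a}$. Then $B_N=0$, and there are three regimes.

- For $0<a<1$, the limit $X$ is deterministic. The quantity $(1-2\rho(t))(X(t)-\frac12)$ stays constant while $0<X<1$, so the state depends on the history of the boundary data.
- For $a=1$, the limit is a reflected diffusion. If $\rho$ is constant, $X$ is a reflected Brownian motion on $[0,1]$ with variance $2J(\rho)/(1-2\rho)$ per unit time.
- For $a>1$, the positions at distinct times are independent and uniform.

### 1.4 Method and inputs

We place the process between a low density process and a high density process. Its mass then solves a discrete Skorokhod problem, up to an error $O(\log^2N)$. The problem is driven by two boundary currents, and we find their limit from an exact exponential identity.

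Comparing labelled discrepancies with a blocking measure is an idea from [14, 15], used for open systems in [5]. The exponential identity is an open boundary analogue of the Rains–Emrah–Janjigian–Seppäläinen identity [16]. Its eigenvalue is the current generating function found by Bethe ansatz in [17].

Besides standard probability, we use two published results.

**(E1)** [18] Every translation invariant stationary measure of a nearest-neighbour exclusion process on $\mathbb Z$, symmetric or not, is a mixture of the $\nu_r$.

**(E2)** Start the ASEP on $\mathbb Z$ from $\mathbf 1_{x\le0}$, and let $r\in(0,1)$. The number of particles to the right of $J'(r)s$ at time $s$ is $(J(r)-rJ'(r))s+o(s)$ in probability. This is the hydrodynamic limit [19] for step data.

## 2. The coupling

Each edge $(x,x+1)$ carries two Poisson clocks, of rates $p$ and $q$. A $p$-ring sorts $(\eta_x,\eta_{x+1})$ into increasing order, and a $q$-ring sorts it into decreasing order. Clocks of rates $\gamma(s)$ and $\delta(s)$ set $\eta_1=0$ and $\eta_N=1$, respectively. A point $(s,z)$ of a unit Poisson process on $\mathbb R_+^2$ sets $\eta_1=1$ if $z\le\alpha(s)$. A point of a second such process sets $\eta_N=0$ if $z\le\beta(s)$.

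Keeping $\gamma,\delta$ fixed and varying the functions $u,v$ in (1), we obtain all *$(u,v)$-processes* on one probability space. We call these processes *long*.

We also need *short* processes, which live on $\{1,\dots,n\}$ with $n=\lfloor\sqrt N\rfloor$. They use the same bulk and left boundary clocks. Give each ring of the edge $(n,n+1)$ an independent uniform mark. A $p$-ring with mark greater than $v(s)$ sets $\eta_n=0$, and a $q$-ring with mark at most $v(s)$ sets $\eta_n=1$. The resulting rates $p(1-v)$ and $qv$ satisfy (1). For short processes we also allow $v=0$.

Write $|\eta|=\sum_x\eta_x$ and $\|\eta-\eta'\|=\sum_x|\eta_x-\eta'_x|$. Let $Q_x(s)$ be the net number of jumps from $x$ to $x+1$ up to time $s$. Thus $Q_0$ is the *inflow* on the left and $Q_N$ is the outflow on the right. The height function is
$$h(x,s)=Q_0(s)-\sum_{y\le x}\eta_y(s)=h(x,0)+Q_x(s).$$
Every update replaces one value of $h$ by the largest or the smallest value allowed by its neighbours. Such maps are monotone and commute with adding constants. Inspecting the updates gives the following properties for two processes on the same box.

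**(M1)** If $u\le u'$ and $v\le v'$, then $\sum_x(\eta_x-\eta_x')^+$ is nonincreasing in time.

**(M2)** If $u\le u'$ and $v\ge v'$, then $\max_x(h-h')(x,\cdot)$ is nonincreasing in time. In particular, if $(u,v)=(u',v')$, the increments of the two inflows after time $s$ differ by at most $\|\eta(s)-\eta'(s)\|$.

The same inspection gives a third property.

**(M3)** The short $(u,0)$-process started empty stays below every short or long $(u',v')$-process with $u'\ge u$, on $\{1,\dots,n\}$.

The map $\eta_x\mapsto1-\eta_{N+1-x}$ exchanges $(\alpha,\gamma,u)$ with $(\beta,\delta,1-v)$, and $Q_x$ with $Q_{N-x}$. We refer to it as *the symmetry*.

**Lemma 4.** *Consider the generator of a short or long $(u,v)$-process at a fixed time. Let $\mathcal L^\lambda$ be obtained from it by multiplying the off-diagonal entries for creation and removal at site $1$ by $e^{\lambda}$ and $e^{-\lambda}$. If $\frac v{1-v}=e^\lambda\frac u{1-u}$, then*
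$$\nu_v\mathcal L^\lambda=\bar p\,(v-u)\,\nu_v .$$

*Proof.* Let $L$ be the length of the box. We compute $(\nu_v\mathcal L^\lambda)(\eta)/\nu_v(\eta)$ using (1).

The edge $(x,x+1)$ contributes $\bar p(\eta_{x+1}-\eta_x)$, so the bulk contributes $\bar p(\eta_L-\eta_1)$.

The left boundary contributes $\alpha e^\lambda\frac{1-v}v-\gamma=\bar p(1-u)$ if $\eta_1=1$, and $\gamma e^{-\lambda}\frac v{1-v}-\alpha=-\bar pu$ if $\eta_1=0$. In both cases this is $\bar p(\eta_1-u)$.

In the same way, the right boundary contributes $\bar p(v-\eta_L)$. The sum is $\bar p(v-u)$. ∎

For constant $r$, let $\xi^r$ be the $(r,r)$-process started from $\nu_r$, with height $h^r$ and currents $Q^r_x$. We choose the initial data increasing in $r$. By Lemma 4 with $\lambda=0$, the law of $\xi^r(s)$ is $\nu_r$ at all times. By (M1), the $\xi^r$ stay ordered. We use only these properties and independence from future clocks, so each result below can be applied from any deterministic starting time.

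## 3. Away from the critical line

In this section $q=o(N)$ and all processes are long.

Take a sequence of processes and times $S=S_N\to\infty$. Average the law of $\tau_x\eta(s)$ over $1\le x\le N$ and $s\in[0,S]$. Pass to a subsequence along which this average and $p/(p+q)$ both converge.

The limit measure is translation invariant. Apply Dynkin's formula to the shifts of a local function, average over the shifts that avoid the boundary, and divide by $(p+q)S$. This shows that the limit is stationary for an exclusion process on $\mathbb Z$. By (E1) it equals $\int\nu_r\,\pi(dr)$. We call $\pi$ a *limit mixture*.

The instantaneous current across a bulk edge is $\bar p\,\eta_x(1-\eta_{x+1})+q(\eta_x-\eta_{x+1})$. The second term telescopes, and $q=o(N)$. Therefore, along the subsequence,
$$\frac1{NS}\int_0^S\mathbb E|\eta(s)|\,ds\to\int r\,\pi(dr),\qquad \frac1{NS}\sum_{x=1}^{N-1}\mathbb EQ_x(S)\to\int J\,d\pi.\tag{5}$$
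We also have
$$\int_0^S\mathbb E\sum_x(\eta_x-\xi^r_x)^+ds=o(NS)\quad\Longrightarrow\quad\pi([0,r])=1.\tag{6}$$
Indeed, the hypothesis implies that $(\ell^{-1}\sum_{x=1}^\ell\eta_x-r)^+$ has mean at most $\ell^{-1/2}$ under the limit measure, and we let $\ell\to\infty$. The analogous statement holds for lower bounds.

**Lemma 5.** *Let $(u,v)\notin\Theta$ be constant and let $S/N\to\infty$. The $(u,v)$-processes started full and empty satisfy $\mathbb E\|\eta^{\rm full}(S)-\eta^{\rm empty}(S)\|=o(N)$.*

*Proof.* First let $u=v=r$, and let $\pi$ be a limit mixture for $\eta^{\rm full}$. Since $\eta^{\rm full}\ge\xi^r$, the measure $\pi$ is carried by $[r,1]$. By (M2), the currents of $\eta^{\rm full}$ and $\xi^r$ differ by at most $2N$. Hence $\int J\,d\pi=J(r)$.

If $r\ge1/2$, this forces $\pi=\delta_r$. By (5) we then have
$$\int_0^S\mathbb E\|\eta^{\rm full}-\xi^r\|\,ds=o(NS).\tag{7}$$
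If $r<1/2$, then $\eta^{\rm full}$ lies below the $(\frac12,\frac12)$-process started full. By (7) for that process and by (6), $\pi$ is carried by $[r,\frac12]$. Again $\pi=\delta_r$, and (7) follows. By the symmetry, (7) also holds for $\eta^{\rm empty}$. By (M1), it holds for every initial configuration.

Now let $\eta$ be any $(u,v)$-process, with limit mixture $\pi$. Compare it with the $(r,r)$-processes for $r=u\wedge v$ and $r=u\vee v$. By (M1), (6) and (7), $\pi$ is carried by $[u\wedge v,u\vee v]$.

Next compare $\eta$ with $\xi^{\bar\rho}$ using (M2). This gives $\int J\,d\pi\le J(\bar\rho)$ if $u\le v$, and $\int J\,d\pi\ge J(\bar\rho)$ if $u\ge v$. Since the optimizer $\bar\rho$ is unique, $\pi=\delta_{\bar\rho}$.

By (5), the time average of $\mathbb E\|\eta^{\rm full}-\eta^{\rm empty}\|$ is thus $o(N)$. This quantity is nonincreasing in time, which proves the lemma. ∎

**Lemma 6.** *Let $u,v$ be constant, with $(u,v)\in\Theta$ allowed. Suppose that $r\in\{u,v\}$ minimizes $J$ on $[u,v]$ if $u\le v$, or maximizes $J$ on $[v,u]$ if $u\ge v$. Let $\eta$ be the $(u,v)$-process with $\eta(0)=\xi^r(0)$. For fixed $K>0$,*
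$$\max_x\mathbb E|h(x,KN)-h^r(x,KN)|=o(N),\qquad\mathbb E\|\eta(KN)-\xi^r(KN)\|=o(N).$$

*Proof.* Let $u\le v$. The other case is the same with the inequalities reversed. We have $\xi^u\le\eta\le\xi^v$, so every limit mixture for $S=KN$ satisfies $\int J\,d\pi\ge J(r)$. By (M2), $h\le h^r$.

The function $x\mapsto\mathbb E(h^r-h)(x,KN)$ is therefore nonnegative, and by (5) its spatial average is $o(N)$. It is 1-Lipschitz, so its maximum is $o(N)$.

Since $r\in\{u,v\}$, the processes $\eta$ and $\xi^r$ are ordered. Their distance is then the absolute difference between the values of $h^r-h$ at $0$ and at $N$. ∎

**Proposition 7.** *Let $S/N\to\infty$. Let $\eta$ be a $(u_N,v_N)$-process, where $(u_N,v_N)$ converges uniformly on $[0,S]$ to a constant $(u,v)\notin\Theta$. For arbitrary initial data,*
$$\mathbb E\|\eta(S)-\xi^{\bar\rho(u,v)}(S)\|=o(N).$$

*Proof.* Suppose first that $(u_N,v_N)\equiv(u,v)$ and $\bar\rho\in\{u,v\}$. At time $S-KN$, start a $(u,v)$-process $\eta'$ from the current state of $\xi^{\bar\rho}$. Lemma 6 gives $\mathbb E\|\eta'(S)-\xi^{\bar\rho}(S)\|=o(N)$ for each fixed $K$. The same then holds for some sequence $K=K_N\to\infty$ with $K_NN\le S$. For this sequence, Lemma 5 gives $\mathbb E\|\eta(S)-\eta'(S)\|=o(N)$.

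The remaining constant case is $v<\frac12<u$. Here $\eta$ lies between a $(\frac12,v)$-process and a $(u,\frac12)$-process. The first case applies to both, with $\bar\rho=\frac12$.

In general, $\eta$ lies between a $(u-\varepsilon,v-\varepsilon)$-process and a $(u+\varepsilon,v+\varepsilon)$-process for large $N$. For small $\varepsilon>0$ both pairs are off $\Theta$. Since $\mathbb E\|\xi^r-\xi^{r'}\|=N|r-r'|$, the result follows from the continuity of $\bar\rho$. ∎

*Proof of Theorem 1.* Apply Proposition 7 on the time window of length $\sqrt{N\theta_N}$ that ends at $\theta_Nt$. Changing $o(N)$ sites changes $\mathcal E_t^N$ by $o(1)$. The law of large numbers under $\nu_{\bar\rho}$ completes the proof. ∎

## 4. Two stationary estimates

From now on $q$ is fixed. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(N^{-j})$ for every $j$. All such bounds below are uniform in the boundary rates allowed in the statement. Rates are extended as constants beyond time $\theta_NT$ when needed. For random quantities, $o(\cdot)$ is meant in probability.

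We use finite speed of propagation in the following form. For a disagreement between coupled processes to cross $\ell$ given consecutive edges in time $\Delta$, their clocks must ring in order. This has probability $\mathbb P(\mathrm{Poisson}((p+q)\Delta)\ge\ell)$.

Put $x_0=\lfloor n/2\rfloor$.

**Lemma 8.** *Fix $r\in(0,1)$ and a local function $f$.*

*(a) For the long process, w.o.p., $\big|\sum_{x=1}^z[f(\tau_x\xi^r(s))-\nu_r(f)]\big|\le N^{2/3}$ for all $z\le N$ and $s\le N^3$.*

*(b) For the short or long process, and deterministic $s\ge0$ and $0\le\Delta\le2n^{3/4}$, w.o.p.*
$$|Q^r_{x_0}(s+\Delta)-Q^r_{x_0}(s)-J(r)\Delta|\le n^{2/3}.$$
*Consequently $Q_0^r(S)=J(r)S+o(N)$ whenever $S=O(N)$.*

*Proof.* (a) At a fixed time, Hoeffding's inequality gives the bound $\frac12N^{2/3}$ w.o.p. The bulk clocks have total rate $O(N)$. Integrating in time, we see that w.o.p. this bound holds just before every bulk ring up to time $N^3$, and at time $N^3$. Between bulk rings only the two end sites change.

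(b) Let $x_1=\lfloor n/4\rfloor$, and let $I_0,I_1$ be the increments of $Q^r_{x_0},Q^r_{x_1}$ over $[s,s+\Delta]$. Then $I_1-I_0$ is the change in the number of particles in $(x_1,x_0]$. This number is binomial at both times, so $|I_1-I_0|\le n^{3/5}$ w.o.p.

Let $I_i'$ be the same current for the exclusion process on the closed segment of radius $\lfloor n/10\rfloor$ around $x_i$, started from $\xi^r(s)$ and driven by the same clocks. The two segments are disjoint, so $I'_0,I'_1$ are i.i.d. By finite speed of propagation, $I_i'=I_i$ w.o.p.

If $M$ is a median of $I'_0$, the symmetrization inequality gives
$$\mathbb P(|I_0'-M|>n^{3/5})\le2\,\mathbb P(|I'_0-I'_1|>n^{3/5}).$$
Thus $|I_0-M|\le n^{3/5}$ w.o.p. Now $\mathbb EI_0=J(r)\Delta$, and $|I_0|$ is bounded by a Poisson variable of mean $(p+q)\Delta$. Hence $|M-J(r)\Delta|\le n^{3/5}+o(1)$, which proves the estimate.

For the last claim, sum over $O(Nn^{-3/4})$ intervals and use $|Q^r_0-Q^r_{x_0}|\le n$. ∎

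## 5. Labelled discrepancies and the Skorokhod problem

Let $L\in\{n,N\}$. Let $\eta^1\le\eta^2\le\eta^3$ be three of our processes, ordered on $\{1,\dots,L\}$ at all times, with heights $h^1,h^2,h^3$. A *discrepancy* is a site $x\le L$ with $\eta^1_x<\eta^3_x$. Put
$$U(x,s)=h^1(x,s)-h^3(x,s),\qquad a_s=U(0,s),\qquad b_s=U(L,s).$$
Since $U(x,s)-U(x-1,s)=\eta_x^3-\eta_x^1$, we may give the discrepancy at $x$ the label $U(x,s)$. The labels present are $a_s+1,\dots,b_s$, from left to right.

Let $w_s(j)\in\{0,1\}$ be the value of $\eta^2$ at the discrepancy with label $j$. The formula
$$g_s(U(x,s))=h^1(x,s)-h^2(x,s)$$
defines a function on the integers of $[a_s,b_s]$, and $g_s(j)-g_s(j-1)=w_s(j)$. These objects evolve as follows.

- A ring at an edge inside the box with at most one discrepancy leaves $g$ and $w$ unchanged.
- A ring at an edge with two discrepancies, labelled $j$ and $j+1$, leaves $h^1$ and $h^3$ unchanged. It sorts $(w(j),w(j+1))$, increasingly for a $p$-ring and decreasingly for a $q$-ring. We call such a ring *active*.
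- An event at either end of the box changes the heights only at $0$ or $L$. It therefore leaves $g$ unchanged on $[a_{s-}+1,b_{s-}-1]$.

For $k\in\mathbb Z$, define a word $\omega^k_s\in\{0,1\}^{\mathbb Z}$ by starting from $\mathbf 1_{(k,\infty)}$ and applying the sorting operations of the active rings. Sorting preserves the coordinatewise order of words and the order of their partial sums. In particular $\omega^{k+1}_s\le\omega^k_s$. Let $R=\lceil\log^2N\rceil$.

**Lemma 9.** *W.o.p., for all $k\in\mathbb Z$ and $s\le N^3$,*
$$\mathbf 1_{(k+R,\infty)}\le\omega_s^k\le\mathbf 1_{(k-R,\infty)}.\tag{8}$$

*Proof.* If $q=0$, the words never change. Let $q>0$.

Realize the dynamics with two independent copies of the bulk clocks, using the second copy at an edge exactly when it carries two discrepancies. This does not change the law. A ring at such an edge has no effect on $(h^1,h^3)$, so this pair is independent of the second copy. Conditionally on its trajectory, the active rings are thus Poisson processes of rates $p$ and $q$, on a prescribed time-dependent set of at most $N$ label bonds.

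Consider the words obtained from $\mathbf 1_{(k,\infty)}$ by finitely many exchanges. Let $\operatorname{inv}(\omega)$ count the pairs $i<j$ with $\omega(i)=1$ and $\omega(j)=0$. Then
$$\operatorname{inv}(\omega)=\sum_j\Big(\sum_{i\le j}\omega(i)-(j-k)^+\Big),$$
and every summand is nonnegative.

Words with $i$ inversions correspond to partitions of $i$, whose number is $e^{O(\sqrt i)}$. Thus $\mu_k(\omega)\propto(q/p)^{\operatorname{inv}(\omega)}$ defines a probability measure, with $\mu_k(\operatorname{inv}\ge i)\le Ce^{-ci}$. It is reversible for the dynamics at each single bond.

Start a word $\hat\omega$ from $\mu_k$, independently of everything else, and update it at the active rings. Its law is $\mu_k$ at all times. Comparing partial sums gives $\operatorname{inv}(\omega^k_s)\le\operatorname{inv}(\hat\omega_s)$.

The expected number of active rings before time $N^3$ that find $\operatorname{inv}(\hat\omega)\ge R-1$ is at most $CN^4e^{-cR}$. Each ring changes $\operatorname{inv}$ by at most one. So w.o.p. $\operatorname{inv}(\omega_s^k)<R$ for all $s\le N^3$, which implies (8) for this $k$.

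Take a union bound over $|k|\le N^4$. The function $U(1,\cdot)$ changes only at rings of the edge $(1,2)$. Hence w.o.p. all labels that appear before time $N^3$ lie in $(-N^4,N^4)$, and the remaining words never change. ∎

**Lemma 10.** *Assume (8). Let $s\le s'\le N^3$, and suppose that $a_\sigma<k-R$ and $b_\sigma>k+R$ for all $\sigma\in[s,s']$. Then $g_{s'}(k-R)\le g_s(k)$.*

*Proof.* Put $\hat g_\sigma(j)=g_s(k)+\sum_{i\le j}\omega^k_\sigma(i)$. Then
$$g_s(j)\le g_s(k)+(j-k)^+\le\hat g_s(j).$$
We claim that $g_\sigma\le\hat g_\sigma$ on $[a_\sigma,b_\sigma]$ for all $\sigma\in[s,s']$. Rings inside the box preserve this inequality.

An event at an end of the box preserves it on $[k-R,k+R]$, where neither function changes. By (8), $\hat g_\sigma$ is constant to the left of this window and has slope one to its right. The increments of $g_\sigma$ lie in $\{0,1\}$, so the inequality extends from the window to the whole domain. This proves the claim.

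Finally, $\hat g_{s'}(k-R)=g_s(k)$ by (8). ∎

**Proposition 11.** *Let $u(\cdot)\le v(\cdot)$. Let $\eta^-,\eta,\eta^+$ be the long $(u,u)$-, $(u,v)$- and $(v,v)$-processes with a common initial configuration. Define*
$$Z(s)=|\eta(0)|+Q_0^-(s)-Q_N^+(s),\qquad M=\Gamma_{|\eta^-|,|\eta^+|}[Z].$$
*W.o.p. the following holds for all $s\le N^3$. There is $x_s\in\{0,\dots,N\}$ such that, apart from at most $4R$ sites, $\eta(s)$ equals $\eta^-(s)$ on $[1,x_s]$ and $\eta^+(s)$ on $(x_s,N]$. Moreover,*
$$\big||\eta(s)|-M(s)\big|\le4R.$$

*Proof.* Use the labels for $(\eta^1,\eta^2,\eta^3)=(\eta^-,\eta,\eta^+)$ and $L=N$. Then $a_0=b_0=0$. Conservation of mass gives
$$a=Q_0^--Q_0^+=Z-|\eta^+|,\qquad b=Q_N^--Q_N^+=Z-|\eta^-|.$$
Hence $M=Z-k$, where $k_0=0$ and $k_s$ is the point of $[a_s,b_s]$ nearest to $k_{s-}$.

Extend $w_s$ by $0$ on $(-\infty,a_s]$ and by $1$ on $(b_s,\infty)$. We claim that, on the event (8),
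$$\omega_s^{k_s+R}\le w_s\le\omega_s^{k_s-R}.\tag{9}$$
This holds at time $0$ and is preserved by bulk rings.

A new discrepancy appears on the left only when a particle is created in $\eta^+$ alone. Its letter is then $0$. A new discrepancy appears on the right only when a particle is removed from $\eta^-$ alone. Its letter is then $1$. These events change neither the extended word nor $k$.

It remains to consider the removal of a discrepancy. Suppose it occurs on the left, and use primes for the new values. Then $a'=a+1$, $k'=\max(k,a')$, and $w'$ is obtained from $w$ by setting the letter at $a'$ to $0$.

For the lower bound in (9), we have $\omega^{k'+R}\le\omega^{k+R}\le w$. Also $\omega^{k'+R}(a')=0$ by (8), since $a'\le k'$. So $\omega^{k'+R}\le w'$.

For the upper bound, if $k'=k$ then $w'\le w\le\omega^{k-R}$. Otherwise $k'=a'$, and (8) gives $w'\le\mathbf 1_{(k',\infty)}\le\omega^{k'-R}$.

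Removal on the right is symmetric, so (9) is proved.

By (8) and (9), $w_s$ agrees with $\mathbf 1_{(k_s,\infty)}$ outside $(k_s-2R,k_s+2R]$. Choose $x_s$ with $U(x_s,s)=k_s$. This gives the first assertion. The configuration obtained by joining $\eta^-$ and $\eta^+$ at $x_s$ has mass $|\eta^-|+b_s-k_s=M(s)$, which gives the second. ∎

## 6. The inflow at a low density boundary

Let $\underline\eta$ be the short $(u,0)$-process started empty, with height $\underline h$ and inflow $\underline Q$. The next lemma says that, below density $1/2$, the inflow hardly depends on what happens to the right of site $n$.

**Lemma 12.** *Fix $r<1/2$. Let $u(\cdot),v(\cdot)\le r$, and let $\eta$ be a short or long $(u,v)$-process with $\eta(0)\le\xi^r(0)$. Then $A=\underline Q-Q_0$ is nondecreasing, with unit jumps. Moreover $A(N^3)\le n$ w.o.p., and $\mathbb EA(N^3)\le2n$ for large $N$.*

*Proof.* Take $\xi^r$ and $\xi^{1/2}$ on the same box as $\eta$. On $\{1,\dots,n\}$,
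$$\underline\eta\le\eta\le\xi^r\le\xi^{1/2}.$$
The processes $\underline\eta$ and $\eta$ have the same left boundary updates. Such an update raises $A$ by one if $\underline\eta_1<\eta_1$, and otherwise leaves it unchanged.

Use the labels for $L=n$, $\eta^1=\underline\eta$ and $\eta^3=\xi^{1/2}$. The labels and the event (8) do not depend on the choice of $\eta^2$.

Divide $[0,N^3]$ into equal intervals of length $\Delta\sim n^{3/4}$. Let $[s,s']$ be one of them, and put $k=U(x_0,s)$. The following statements hold w.o.p., simultaneously for all the intervals.

First, by Hoeffding's inequality,
$$k-a_s\ge\sum_{x\le x_0}\big(\xi_x^{1/2}(s)-\xi_x^r(s)\big)\ge cn,$$
and likewise $b_s-k\ge cn$. During $[s,s']$, the quantities $a$ and $b$ move by $O(\Delta)=o(n)$. Indeed, they are within one of $U(1,\cdot)$ and $U(n-1,\cdot)$, each of which changes only at the rings of one edge. So Lemma 10 applies to $k$ on $[s,s']$, for any choice of $\eta^2$.

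Second, we claim that
$$U(x_0,s')<k-R.\tag{10}$$
Take $\eta^2=\xi^r$. Then $U-g(U)=h^r-h^{1/2}$, and $j\mapsto j-g_{s'}(j)$ is nondecreasing. If (10) failed, Lemma 10 would give
$$(h^r-h^{1/2})(x_0,s')\ge k-R-g_{s'}(k-R)\ge k-g_s(k)-R=(h^r-h^{1/2})(x_0,s)-R.$$
But by Lemma 8(b), $(h^r-h^{1/2})(x_0,\cdot)$ decreases over $[s,s']$ by at least $(J(\frac12)-J(r))\Delta-2n^{2/3}$. This exceeds $R$ for large $N$, which proves (10).

Third, take $\eta^2=\eta$. By (10) and Lemma 10,
$$(\underline h-h)(x_0,s')=g_{s'}(U(x_0,s'))\le g_{s'}(k-R)\le g_s(k)=(\underline h-h)(x_0,s).$$

The function $\underline h-h$ is nondecreasing in $x$. Iterating over the intervals gives
$$A(N^3)\le(\underline h-h)(x_0,N^3)\le(\underline h-h)(x_0,0)\le n.$$
Finally, $A(N^3)$ is always at most two plus twice the number of rings of the edge $(1,2)$. The bound on the mean follows from the Cauchy–Schwarz inequality. ∎

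**Proposition 13.** *Under the assumptions of Theorem 2, with $u(s)=\rho^N_-(s/\theta_N)$, the processes*
$$Y_N(t)=\frac1N\Big(\underline Q(\theta_Nt)-\theta_N\int_0^tJ(\rho_-^N)\,dt'\Big)$$
*converge in law to the continuous centred Gaussian process with independent increments and variance $\kappa\int_0^tD(\rho_-)\,dt'$.*

*Proof.* For $t\le t'$, let $Y=Y_N(t,t')$ be the centred and rescaled inflow over $[\theta_Nt,\theta_Nt']$ of the short $(u,0)$-process restarted empty at time $\theta_Nt$. It depends only on the clocks in that interval. By (M2),
$$|Y_N(t')-Y_N(t)-Y_N(t,t')|\le n/N.\tag{11}$$
We shall show that, for each $c\in\mathbb R$ and uniformly in $t\le t'$,
$$\mathbb E\,e^{cY_N(t,t')}=\exp\Big(\frac{c^2\kappa}2\int_t^{t'}D(\rho_-)\Big)+o(1).\tag{12}$$
Shift time so that the microscopic interval is $[0,S]$, where $S=O(N^2)$.

*Step 1: an exact formula.* Put $\lambda=c/N$. In this proof, define $v(s)$ by $\frac v{1-v}=e^\lambda\frac u{1-u}$. For large $N$ we have $u,v\le r$ for some fixed $r<1/2$. Let $\zeta$ be the short $(u,v)$-process started from $\nu_{v(0)}$, coupled so that $\zeta(0)\le\xi^r(0)$.

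Let $\tilde\zeta$ have the same initial state and the same clocks, and in addition independent flips at every site. A flip $0\to1$ has rate $(\dot v)^+/(1-v)$, and a flip $1\to0$ has rate $(\dot v)^-/v$. The generator $\mathcal G_s$ of the flips satisfies $\nu_{v(s)}\mathcal G_s=\partial_s\nu_{v(s)}$ for almost every $s$. Let $\tilde Q$ be the inflow of $\tilde\zeta$, with flips not counted.

The vector $\mu_s(\eta)=\mathbb E[e^{\lambda\tilde Q(s)};\,\tilde\zeta(s)=\eta]$ solves $\dot\mu_s=\mu_s(\mathcal L_s^\lambda+\mathcal G_s)$. By Lemma 4, the solution is $\mu_s=\exp\big(\bar p\int_0^s(v-u)\big)\,\nu_{v(s)}$. Hence
$$\mathbb E\,e^{\lambda\tilde Q(S)}=\exp\Big(\bar p\int_0^S(v-u)\,ds\Big).$$
Taylor's formula gives $\bar p(v-u)=\lambda J(u)+\frac12\lambda^2D(u)+O(|\lambda|^3)$. Therefore (12) holds with $Y$ replaced by
$$\tilde Y^c=\frac1N\Big(\tilde Q(S)-\int_0^SJ(u)\,ds\Big).$$

*Step 2: exponential moments of the error.* Let $F$ be the number of flips, and let $A$ be the quantity in Lemma 12 for $\zeta$. A flip changes the height of $\tilde\zeta$ by at most one in the maximum norm. By (M2),
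$$|Y-\tilde Y^c|\le (A(S)+F)/N.$$
The function $v$ has bounded total variation and stays away from $0$ and $1$. So $F$ is stochastically dominated by a Poisson variable of mean $Cn$.

Given the past at any stopping time, the expected further increase of $A$ up to time $S$ is at most $4n$. To see this, restart both short processes from the empty configuration. This changes each inflow by at most $n$, and Lemma 12 applies to the restarted pair.

Now apply Markov's inequality at the successive times when $A$ reaches a multiple of $8n$. This gives $\mathbb P(A(S)\ge8nj)\le2^{-j}$. Since $n/N\to0$,
$$\mathbb E\,e^{C|Y-\tilde Y^c|}\to1\qquad\text{for all fixed }C\text{ and }c.\tag{13}$$

*Step 3: conclusion.* By the Cauchy–Schwarz inequality,
$$(\mathbb Ee^{cY})^2\le\mathbb Ee^{2c\tilde Y^{2c}}\;\mathbb Ee^{2|c||Y-\tilde Y^{2c}|}.$$
So $\mathbb Ee^{cY}$ is bounded for every $c$. Using (13) again,
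$$|\mathbb Ee^{cY}-\mathbb Ee^{c\tilde Y^c}|^2\le\mathbb Ee^{2cY}\;\mathbb E\big(e^{|c||Y-\tilde Y^c|}-1\big)^2\to0.$$
This proves (12).

The variables $Y_N(t,t')$ over disjoint intervals are independent. So (11) and (12) give convergence of the finite-dimensional distributions.

For tightness, let $\sigma_N$ be stopping times and let $\epsilon_N\to0$, with all times truncated at $T$. By the strong Markov property, (11) and (12),
$$\limsup_N\mathbb P\big(|Y_N(\sigma_N+\epsilon_N)-Y_N(\sigma_N)|>2\varepsilon\big)\le\limsup_N\sup_t\mathbb P\big(|Y_N(t,t+\epsilon_N)|>\varepsilon\big)\le2e^{-c\varepsilon}$$
for every $c>0$. Aldous' criterion applies. ∎

## 7. The initial layer

**Proposition 14.** *In the setting of Theorem 2, suppose that $(\rho_-(0),\rho_+(0))=(\rho,1-\rho)\in\Theta$. Put $V=J'(\rho)>0$. For every fixed $K\ge1/V$, we have $|\eta(KN)|/N\to m_0$ in probability.*

*Proof.* Let $H(y)=\int_0^y\rho_0$ and $c_-=\max_y[H(y)-(1-\rho)y]$. We prove that
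$$Q_0(KN)/N\to KJ(\rho)-c_-.\tag{14}$$
The symmetry then gives $Q_N(KN)/N\to KJ(\rho)-\max_y\int_y^1(\rho-\rho_0)$, and conservation of mass gives (3).

We have $h(\lfloor yN\rfloor,0)=-NH(y)+o(N)$, uniformly in $y$. Also $(u,v)\to(\rho,1-\rho)$ uniformly on $[0,KN]$. Fix a small $\varepsilon>0$.

*Lower bound.* Put $r=1-\rho+\varepsilon$, and let $\eta'$ be the $(1-r,r)$-process started from $\xi^r(0)$. Initially $\max(h'-h)\le Nc_-+o(N)$, and (M2) preserves this bound. By Lemmas 6 and 8(b), $h'(0,KN)=KNJ(r)+o(N)$. Hence
$$Q_0(KN)\ge KNJ(1-\rho+\varepsilon)-Nc_--o(N).$$

*Upper bound.* Choose $y\in[\varepsilon,1-\varepsilon]$ with $H(y)-(1-\rho)y\ge c_--\varepsilon$. Follow the line $x(s)=\lfloor yN-Vs\rfloor$ up to the time $s_*=(y-\varepsilon)N/V\le KN$. Divide $[0,s_*]$ into a fixed number of equal intervals $[s,s']$, each of length at most $\varepsilon N/(4(p+q))$.

On one such interval, extend $\eta(s)$ to $\mathbb Z$ and run the ASEP on $\mathbb Z$, using the same clocks on the common edges. By finite speed of propagation, w.o.p. its height agrees with $h$ on $[\varepsilon N/2,(1-\varepsilon/2)N]$ up to time $s'$.

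At time $s$, this height lies below $x\mapsto h(x(s),s)+(x(s)-x)^+$, which is the height of a step configuration. Monotonicity of heights and (E2) with density $1-\rho$ give
$$h(x(s'),s')\le h(x(s),s)+\big(J(\rho)+(1-\rho)V\big)(s'-s)+o(N).$$
Sum over the intervals and use $h(0,s_*)\le h(x(s_*),s_*)+\varepsilon N$. We obtain
$$Q_0(s_*)\le s_*J(\rho)-Nc_-+2\varepsilon N+o(N).$$

Now put $r'=\rho+\varepsilon<1/2$. Among height functions with a given value at $0$, that of the empty configuration is the largest. By (M2), $Q_0(KN)-Q_0(s_*)$ is therefore at most the inflow of the long $(r',r')$-process started empty at time $s_*$.

Apply Lemma 12 both to this process and to $\xi^{r'}$. W.o.p. their inflows after time $s_*$ differ by at most $n$. By Lemma 8(b),
$$Q_0(KN)-Q_0(s_*)\le(KN-s_*)J(\rho+\varepsilon)+o(N).$$
Letting $\varepsilon\to0$ in the two bounds proves (14). ∎

## 8. Proofs of Theorems 2 and 3

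*Proof of Theorem 2.* Let $Y^-_N$ be the process of Proposition 13. Let $Y_N^+$ be its counterpart at the right boundary under the symmetry, so that it is an outflow centred by $\theta_N\int_0^t J(\rho^N_+)$. The two processes use disjoint sets of clocks and are independent. Hence
$$W_N:=Y_N^--Y^+_N\Rightarrow W.$$
Put $\hat m_N=\Gamma_{\rho_-,\rho_+}[m_0+B_N+W_N]$. Let $\eta^\pm$, $Z$ and $M$ be as in Proposition 11.

*Step 1: the starting value.* We choose $K_N\to\infty$ such that $t_N=K_NN/\theta_N\to0$ and
$$m_N(t_N)\to m_0,\qquad\hat m_N(t_N)\to m_0\qquad\text{in probability.}\tag{15}$$
Note that $\sup_{t\le t_N}|W_N(t)|\to0$ whenever $t_N\to0$.

Suppose first that the boundary data start off $\Theta$. Take any $K_N\to\infty$ with $t_N\to0$. Proposition 7 gives the first limit. On $[0,t_N]$, the function $B_N$ is monotone and pushes towards the barrier at which $m_0$ lies. So the reflection of $m_0+B_N$ between the constant barriers $\rho_\pm(0)$ equals $m_0$ there. The second limit follows from (2).

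Suppose next that they start on $\Theta$. For each large fixed $K$, Proposition 14 gives $m_N(KN/\theta_N)\to m_0$. Also $\sup_{t\le KN/\theta_N}|B_N(t)|\to0$. Both statements remain true if $K=K_N\to\infty$ slowly enough. Since $\eta^-\le\eta\le\eta^+$, Proposition 7 applied to $\eta^\pm$ shows that $m_0\in[\rho_-(0),\rho_+(0)]$. The second limit again follows from (2).

*Step 2: the barriers.* We claim that, for every local function $f$,
$$\sup_{t_N\le t\le T}\ \max_{z\le N}\ \frac1N\Big|\sum_{x=1}^z\big[f(\tau_x\eta^\pm(\theta_Nt))-\nu_{\rho_\pm(t)}(f)\big]\Big|\to0\quad\text{in probability.}\tag{16}$$
We treat $\eta^-$. Fix a small $\varepsilon>0$. Take $t^0=t_N$ and fixed times $0<t^1<\dots<t^j=T$. Put $r_0=\rho_-(0)$ and $r_i=\rho_-(t^i)$ for $i\ge1$. Choose the times so that $|\rho_-^N-r_i|\le\varepsilon$ on $[t^i,t^{i+1}]$ for large $N$.

By Proposition 7, $\|\eta^--\xi^{r_i}\|=o(N)$ at time $\theta_Nt^i$. By (M1), throughout the following interval the inequalities $\xi^{r_i-\varepsilon}\le\eta^-\le\xi^{r_i+\varepsilon}$ fail at only $o(N)$ sites. Lemma 8(a) then gives $\|\eta^--\xi^{r_i}\|\le2\varepsilon N+o(N)$, uniformly on that interval. Apply Lemma 8(a) to $\xi^{r_i}$ and $f$, and let $\varepsilon\to0$. This proves (16).

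*Step 3: the driving path.* Let $\zeta$ be the long $(u,u)$-process started empty. By Proposition 7, $\|\zeta-\eta^-\|=o(N)$ at time $\theta_Nt_N$. By (M2), the later increments of their inflows differ by $o(N)$, uniformly in time. By Lemma 12, w.o.p. the inflow of $\zeta$ stays within $n$ of $\underline Q$.

The symmetric statements hold for the outflow of $\eta^+$. Hence, uniformly in $t\in[t_N,T]$,
$$\frac{Z(\theta_Nt)-Z(\theta_Nt_N)}N=(B_N+W_N)(t)-(B_N+W_N)(t_N)+o(1).\tag{17}$$

*Step 4: conclusion.* By Proposition 11, $m_N(t)=M(\theta_Nt)/N+o(1)$ uniformly in $t$. Restart the two reflected paths $M(\theta_N\cdot)/N$ and $\hat m_N$ at time $t_N$. Their starting values, barriers and driving increments differ by $o(1)$, by (15), (16) and (17) respectively. The bound (2) proves (b).

For (a), Proposition 11 and (16) give (4) with $x_{\theta_Nt}/N$ in place of $X_N(t)$. Taking $\varphi=1$ and $f$ equal to an occupation variable shows that $x_{\theta_Nt}/N-X_N(t)\to0$ uniformly on $[t_N,T]$. This proves (a). ∎

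*Proof of Theorem 3.* Fix $t>0$ and $K>0$, and write $\rho=\rho(t)$. Consider the process on the window $[\theta_Nt-KN^2,\theta_Nt]$, in time units of $N^2$.

Since $N^2/\theta_N\to0$, the boundary densities on this window satisfy (H1) and (H2), with constant limits $\rho$ and $1-\rho$. The function $\psi$ is continuous, and
$$J(u)-J(v)=\bar p\,(v-u)(u+v-1).$$
So the drift on the window converges uniformly to the linear function with slope $\bar p(1-2\rho)\psi(t)$.

Condition on an arbitrary sequence of configurations at the start of the window. The rescaled heights are 1-Lipschitz, so every subsequence has a further subsequence with a limiting profile. Along it, Theorem 2 applies with $\kappa=1$, and gives (4) at time $t$.

Theorem 2 also shows that $m_N(t)$ converges to the time-$K$ value of a reflected Brownian motion on $[\rho,1-\rho]$. This motion has drift $\bar p(1-2\rho)\psi(t)$ and variance $2D(\rho)$ per unit time. As $K\to\infty$, its law converges, uniformly in the starting point, to the stationary law with density proportional to
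$$\exp\Big(\frac{2\bar p(1-2\rho)\psi(t)}{2D(\rho)}\,m\Big)=\exp\Big(\frac{\psi(t)\,m}{\rho(1-\rho)}\Big).$$
Substituting $m=1-\rho-(1-2\rho)y$ gives the stated density.

The conditioning configurations were arbitrary. Hence, for any $t'<t$, the conditional law of $X_N(t)$ given the history up to time $\theta_Nt'$ converges to this law, uniformly in that history. The Markov property gives the joint convergence and the independence. ∎
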